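\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\psitilde}{\widetilde{\psi}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumptions}{Assumptions}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Frame Property\\ of Boundary Shearlet Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grohs, Kutyniok, Ma, Petersen, and Raslan showed that the shearlets supported in a bounded domain $\Omega\subset\R^2$, together with the wavelets in a shrinking strip along $\partial\Omega$, form a frame for $H^s(\Omega)$, $s\in\N_0$, after reweighting. We give a short proof of this theorem. It replaces the analysis of the frequency localization of shearlets by the Poincar\'e inequality and a count of lattice points, and it needs no extension operator. The hypotheses are weaker than the original ones, $\Omega$ may be any bounded open set, and the frame bounds are explicit.
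\end{abstract}

\section{Introduction}

Compactly supported shearlets form frames for $L^2(\R^2)$ \cite{KKL} and approximate functions with curvilinear singularities at an almost optimal rate \cite{KL}. To discretize a boundary value problem with them, one needs a frame for a Sobolev space on a bounded domain $\Omega$. This is delicate, because a long and thin shearlet can cross $\partial\Omega$ at any angle.

\subsection{Shearlets on bounded domains}

The solution of Grohs, Kutyniok, Ma, Petersen, and Raslan \cite{GKMPR} is a hybrid system. They discard all shearlets that are not supported in $\Omega$ and add the boundary-adapted wavelets of level $l$ that lie within a distance of order $2^{-\tau(l-t)}$ of $\partial\Omega$. Their main theorem \cite[Theorem 3.4]{GKMPR} states that, for suitable $\tau$ and all large $t$, this \emph{boundary shearlet system} yields a frame for $H^s(\Omega)$. Petersen and Raslan \cite{PR} build an adaptive solver on this theorem, which they quote without proof. Frames have also been assembled from parts of other frames by D\"orfler \cite{Doe} and Romero \cite{Rom}, for Gabor systems and spline-type spaces.

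The only proof of the theorem that we know is the one in \cite{GKMPR}, and it has two parts. The first extends a function from $\Omega$ to $\R^2$ by a Sobolev extension operator, modified to fit the wavelet expansion. The second shows that the discarded shearlets are almost orthogonal to the discarded dual wavelets. This is done by estimating Fourier integrals \cite[Appendix B]{GKMPR}, with the help of a bound for the frequency envelope of all shears whose proof is left to Petersen's thesis \cite{Pet}.

\subsection{Our contribution}

We simplify both parts.
\begin{itemize}
\item \emph{No extension operator.} We apply the shearlet frame inequality only to the interior part of the wavelet expansion, which extends by zero. The boundary part is already controlled by the wavelets that were kept.
\item \emph{No frequency localization.} By the Poincar\'e inequality, all the wavelet coefficients of a shearlet at one level are controlled by a single Sobolev norm of that shearlet. This norm is found by scaling, and a crude count of the shearlets finishes the estimate. No orthogonality between different shears and no vanishing moments of the shearlets are used.
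\end{itemize}
The result is Theorem \ref{thm:frame}. It contains the theorem of \cite{GKMPR}, as we check in Corollary \ref{cor:original}. Its proof uses only the definition of a frame and the Poincar\'e inequality on a disc.

The splitting into a boundary part and an interior part, the absorption of the cross term, and the observation on supports in Lemma \ref{lem:scales} come from \cite{GKMPR}. Lemma \ref{lem:jackson} is the classical way of estimating wavelet coefficients by local polynomial approximation; see, e.g., \cite{Coh}. What is new is their combination, which makes the remaining tools of \cite{GKMPR} unnecessary.

\subsection{Outline}

Section \ref{sec:review} fixes the notation and the assumptions. In Section \ref{sec:frame} we define the hybrid system, state the localization estimate, and deduce the frame property. The estimate is proved in Section \ref{sec:loc}, which completes the argument. Appendix \ref{app} is not needed for the main result. It shows that one additional Fourier estimate gives the frame property for all $\tau\le1/2$, with a single vanishing moment.

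\section{Review of wavelet and shearlet systems}\label{sec:review}

Throughout, $\Omega\subset\R^2$ is bounded and open, and $s\ge0$ and $N\ge1$ are integers. For an open set $U$ we use the inner product $\langle f,g\rangle_{H^s(U)}=\sum_{|\mathbf a|\le s}\langle D^{\mathbf a}f,D^{\mathbf a}g\rangle_{L^2(U)}$. Supports are closed subsets of $\R^2$, and $B_r(x)$ is an open disc. Constants implied by $\lesssim$ may depend on $\Omega,s,N,\tau$ and the two systems, but not on $t$, on indices, or on the function being estimated.

\subsection{Frames}

A family $(\varphi_n)$ in a Hilbert space is a \emph{frame} with bounds $0<A\le B<\infty$ if
\[
A\|f\|^2\le\sum_n|\langle f,\varphi_n\rangle|^2\le B\|f\|^2\quad\text{for all }f.
\]
By duality, the upper inequality is equivalent to
\begin{equation}\label{eq:synth}
\Big\|\sum_n d_n\varphi_n\Big\|\le\sqrt B\,\|d\|_{\ell^2}\quad\text{for all finitely supported }d,
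\end{equation}
and \eqref{eq:synth} then extends to all $d\in\ell^2$. In particular, $\|\varphi_n\|\le\sqrt B$. A \emph{dual frame} is a frame $(\varphi_n^d)$ such that $f=\sum_n\langle f,\varphi_n\rangle\varphi_n^d$ for all $f$.

\subsection{Boundary-adapted wavelet systems}

A boundary wavelet system $(\omega_\mu)_{\mu\in\Theta}$ is indexed by triples $\mu=(l,m,\upsilon)$. Here $l\ge J_0$ is the level, $m$ runs through a finite set $K_l\subset\Omega$, and $\upsilon\in\{1,2,3\}$, with $\upsilon=0$ also allowed for $l=J_0$. We write $p_\mu:=2^{-ls}\omega_\mu$.

\begin{assumptions}\label{ass:w}
There are constants $q,q'>0$ such that the following hold.
\begin{itemize}
\item[(Wa)] The family $(p_\mu)$ is a frame for $H^s(\Omega)$ with upper bound $B_{\rm w}$. It has a dual frame $(u_\mu)$ with upper bound $B_{\rm d}$.
\item[(Wb)] We have $\supp u_\mu\subset Q_\mu:=B_{2^{-l}q}(m)$, and distinct points of $K_l$ are at least $2^{-l}q'$ apart.
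\item[(Wc)] If $l>J_0$ and $Q_\mu\subset\Omega$, then $\int u_\mu P=0$ for all polynomials $P$ of degree less than $N$.
\end{itemize}
\end{assumptions}

\subsection{Shearlets}

Let $c_1,c_2>0$, $M_c=\diag(c_1,c_2)$, $A_j=\diag(2^j,2^{j/2})$, and $S_k=\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$. The cone-adapted shearlet system generated by $\phi,\psi,\psitilde\in L^2(\R^2)$ consists of
\begin{align*}
\psi_{0,0,m,0}&=\phi(\cdot-c_1m),\\
\psi_{j,k,m,1}&=2^{3j/4}\psi(S_kA_j\cdot-M_cm),\\
\psi_{j,k,m,-1}&=2^{3j/4}\psitilde\big(S_k^T\diag(2^{j/2},2^j)\cdot-\diag(c_2,c_1)m\big),
\end{align*}
where $j\ge0$, $|k|\le\lceil2^{j/2}\rceil$, and $m\in\Z^2$. We denote the set of indices $\lambda=(j,k,m,\iota)$ by $\Lambda$ and write $\sigma_\lambda:=2^{-js}\psi_\lambda$. Exchanging the two coordinates brings the cone $\iota=-1$ into the form of the cone $\iota=1$, so we carry out computations for $\iota=1$ only.

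\begin{assumptions}\label{ass:s}
There is a constant $q_{\rm sh}>0$ such that the following hold.
\begin{itemize}
\item[(Sa)] The family $(\sigma_\lambda)$ is a frame for $H^s(\R^2)$ with bounds $A_{\rm sh}\le B_{\rm sh}$.
\item[(Sb)] We have $\supp\psi_{j,k,0,\iota}\subset B_{2^{-j/2}q_{\rm sh}/2}(0)$ for all $(j,k,0,\iota)\in\Lambda$.
\item[(Sc)] We have $\psi,\psitilde\in H^{s+N}(\R^2)$.
\end{itemize}
\end{assumptions}

\section{Boundary shearlet systems}\label{sec:frame}

For $r\in\R$, let $\Gamma_r:=\{x\in\Omega: d(x,\partial\Omega)<q_{\rm sh}2^{-r}\}$.

\begin{definition}[\cite{GKMPR}]
For $t,\tau>0$, put
\[
\Lambda_0:=\{\lambda\in\Lambda:\supp\psi_\lambda\subset\Omega\},\qquad
\Theta_{t,\tau}:=\{\mu=(l,m,\upsilon)\in\Theta: Q_\mu\cap\Gamma_{\tau(l-t)}\ne\emptyset\}.
\]
The \emph{boundary shearlet system} consists of $(\psi_\lambda)_{\lambda\in\Lambda_0}$ and $(\omega_\mu)_{\mu\in\Theta_{t,\tau}}$.
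\end{definition}

The strip is chosen so that a discarded shearlet can only meet discarded dual wavelets of a much finer level.

\begin{lemma}\label{lem:scales}
Let $\mu\notin\Theta_{t,\tau}$ have level $l$. Then $Q_\mu\subset\Omega$. If, moreover, $\lambda\notin\Lambda_0$ has scale $j$ and $\supp\psi_\lambda$ meets $Q_\mu$, then $l\ge t+j/(2\tau)$.
\end{lemma}

\begin{proof}
The open disc $Q_\mu$ has its center in $\Omega$. If it were not contained in $\Omega$, it would contain a point of $\partial\Omega$, and hence nearby points of $\Gamma_{\tau(l-t)}$. This is excluded.

Now let $x\in Q_\mu\cap\supp\psi_\lambda$. The set $\supp\psi_\lambda$ contains a point outside $\Omega$, and its diameter is at most $q_{\rm sh}2^{-j/2}$ by (Sb). Therefore $q_{\rm sh}2^{-\tau(l-t)}\le d(x,\partial\Omega)\le q_{\rm sh}2^{-j/2}$.
\end{proof}

The interaction of the two discarded families is recorded by the matrix
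\[
G_t:=\big(\langle u_\mu,\sigma_\lambda\rangle_{H^s(\Omega)}\big)_{\lambda\notin\Lambda_0,\ \mu\notin\Theta_{t,\tau}}.
\]
Its operator norm $\|G_t\|$ between the corresponding $\ell^2$ spaces is at most its Hilbert--Schmidt norm $\|G_t\|_{\rm HS}$. The following estimate is proved in Section \ref{sec:loc}.

\begin{proposition}\label{prop:loc}
Let Assumptions \ref{ass:w} and \ref{ass:s} hold, and let $\tau>0$ satisfy $N(1/\tau-2)>2$. Then $\|G_t\|_{\rm HS}\to0$ as $t\to\infty$. If also $\phi\in H^{s+N}(\R^2)$, then $\|G_t\|_{\rm HS}\lesssim2^{-Nt}$ for $t>\max\{J_0,0\}$.
\end{proposition}

\subsection{The frame property}

\begin{theorem}\label{thm:frame}
Let $\Omega\subset\R^2$ be bounded and open, let Assumptions \ref{ass:w} and \ref{ass:s} hold, and let $\tau>0$ satisfy $N(1/\tau-2)>2$. Then there is $T>0$ such that, for all $t\ge T$ and $f\in H^s(\Omega)$,
\begin{equation}\label{eq:frame}
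A\|f\|_{H^s(\Omega)}^2\le\sum_{\lambda\in\Lambda_0}|\langle f,\sigma_\lambda\rangle_{H^s(\Omega)}|^2+\sum_{\mu\in\Theta_{t,\tau}}|\langle f,p_\mu\rangle_{H^s(\Omega)}|^2\le B\|f\|_{H^s(\Omega)}^2,
\end{equation}
where $A=A_{\rm sh}/(4+16B_{\rm sh}B_{\rm d})$ and $B=B_{\rm sh}+B_{\rm w}$.
\end{theorem}

\begin{proof}
Unmarked norms and inner products of functions are those of $H^s(\Omega)$. Let $X(f)^2$ and $Y(f)^2$ denote the two sums in \eqref{eq:frame}. Restriction to $\Omega$ does not increase norms, so $(\sigma_\lambda)_{\lambda\in\Lambda_0}$ satisfies \eqref{eq:synth} in $H^s(\Omega)$ with the constant $B_{\rm sh}$. Hence $X(f)\le\sqrt{B_{\rm sh}}\|f\|$ for all $f\in H^s(\Omega)$. Together with (Wa), this is the upper bound.

For the lower bound, use Proposition \ref{prop:loc} to choose $T$ with $\sqrt{B_{\rm w}}\,\|G_t\|\le\frac12\sqrt{A_{\rm sh}}$ for all $t\ge T$. Write $f=b+g$, where
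\[
b:=\sum_{\mu\in\Theta_{t,\tau}}\langle f,p_\mu\rangle u_\mu,\qquad
g:=\sum_{\mu\notin\Theta_{t,\tau}}\langle f,p_\mu\rangle u_\mu.
\]
By \eqref{eq:synth}, we have $\|b\|\le\sqrt{B_{\rm d}}\,Y(f)$. By Lemma \ref{lem:scales}, each term of $g$ has compact support in $\Omega$. After extension by zero, the series for $g$ therefore converges in $H^s(\R^2)$, to a function of norm $\|g\|$ with shearlet coefficients $\langle g,\sigma_\lambda\rangle$. The coefficients with $\lambda\notin\Lambda_0$ are obtained by applying $G_t$ to the sequence $(\langle f,p_\mu\rangle)_{\mu\notin\Theta_{t,\tau}}$. Thus (Sa) gives
\[
\sqrt{A_{\rm sh}}\,\|g\|\le X(g)+\|G_t\|\sqrt{B_{\rm w}}\,\|f\|
\le X(f)+\sqrt{B_{\rm sh}}\,\|b\|+\tfrac12\sqrt{A_{\rm sh}}\,\|f\|,
\]
where we used $X(g)\le X(f)+X(b)$. Since $\|f\|\le\|b\|+\|g\|$ and $A_{\rm sh}\le B_{\rm sh}$, it follows that
\[
\tfrac12\sqrt{A_{\rm sh}}\,\|f\|\le X(f)+2\sqrt{B_{\rm sh}}\,\|b\|\le X(f)+2\sqrt{B_{\rm sh}B_{\rm d}}\,Y(f).
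\]
Squaring and applying the Cauchy--Schwarz inequality yields the lower bound.
\end{proof}

\subsection{The original hypotheses}

The hypotheses (W3), (W4), (S4), and (S5) of \cite{GKMPR} include (Wa), (Wb), (Sa), and (Sb). In their notation one takes $q=q_{\rm w}^{(0)}+q_{\rm w}^{(1)}$ and $q'=q_{\rm w}^{(2)}$, and the sets $\Lambda_0$ and $\Theta_{t,\tau}$ then agree with theirs. In place of (Wc) and (Sc), they assume the following decay conditions. Let $\rho(\xi):=\max\{1,|\xi_1|\}\max\{1,|\xi_2|\}$. Whenever $\supp u_\mu\cap\partial\Omega=\emptyset$, there is $i\in\{1,2\}$ with
\begin{equation}\label{eq:dw}
|\widehat{u_\mu}(\xi)|\lesssim2^{-l(s+1)}\frac{\min\{1,|2^{-l}\xi_i|^{\alpha_{\rm w}}\}}{\rho(2^{-l}\xi)^{\beta_{\rm w}}},
\end{equation}
and the generators satisfy
\begin{equation}\label{eq:ds}
|\widehat\psi(\xi)|\lesssim\frac{\min\{1,|\xi_1|^{\alpha_{\rm sh}}\}}{\rho(\xi)^{\beta_{\rm sh}}},\qquad
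|\widehat{\psitilde}(\xi)|\lesssim\frac{\min\{1,|\xi_2|^{\alpha_{\rm sh}}\}}{\rho(\xi)^{\beta_{\rm sh}}}.
\end{equation}

\begin{corollary}[{\cite[Theorem 3.4]{GKMPR}}]\label{cor:original}
Let $s\in\N_0$. Assume (Wa), (Wb), (Sa), (Sb), \eqref{eq:dw}, and \eqref{eq:ds}, with $\alpha_{\rm w}>1$, $\alpha_{\rm sh}>0$, $\beta_{\rm w}\ge s$, and $\beta_{\rm sh}>2+2s+2\alpha_{\rm w}$. Let $\tau,\epsilon>0$ satisfy $((1-\epsilon)/\tau-2)\alpha_{\rm w}>5/2$. Then \eqref{eq:frame} holds for all sufficiently large $t$.
\end{corollary}

\begin{proof}
Take $N=\lceil\alpha_{\rm w}\rceil$, so that $N(1/\tau-2)>5/2$. If $Q_\mu\subset\Omega$, then $\widehat{u_\mu}$ is smooth, and it is $O(|\xi|^{\alpha_{\rm w}})$ at the origin by \eqref{eq:dw}. Its derivatives of order at most $N-1<\alpha_{\rm w}$ therefore vanish there, which is (Wc). Since $\rho(\xi)\gtrsim1+|\xi|$ and $\beta_{\rm sh}>s+N+1$, the bounds \eqref{eq:ds} imply (Sc). Now apply Theorem \ref{thm:frame}.
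\end{proof}

The two further hypotheses of \cite{GKMPR}, namely the norm equivalence (W2) and the existence of an extension operator for $\Omega$, are not needed.

\section{Localization of the discarded elements}\label{sec:loc}

It remains to prove Proposition \ref{prop:loc}. We first estimate the wavelet coefficients of an arbitrary smooth function. Let $I_l$ be the set of all $\mu\in\Theta$ of level $l$ with $Q_\mu\subset\Omega$.

\begin{lemma}\label{lem:jackson}
Under Assumptions \ref{ass:w}, we have for all $l>J_0$ and $v\in H^{s+N}(\R^2)$ that
\[
\sum_{\mu\in I_l}|\langle u_\mu,v\rangle_{H^s(\Omega)}|^2\lesssim4^{-Nl}\|v\|_{H^{s+N}(\R^2)}^2.
\]
\end{lemma}

\begin{proof}
Fix $\mu\in I_l$ and $|\mathbf a|\le s$. Choose the polynomial $P$ of degree less than $N$ for which all derivatives of $D^{\mathbf a}v-P$ of order less than $N$ have mean zero on $Q_\mu$. Applying the Poincar\'e inequality $N$ times on this disc of radius $2^{-l}q$ gives
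\[
\|D^{\mathbf a}v-P\|_{L^2(Q_\mu)}\lesssim2^{-Nl}\|v\|_{H^{s+N}(Q_\mu)}.
\]
By integration by parts and (Wc), the function $D^{\mathbf a}u_\mu$ is orthogonal to $P$. Its $L^2$ norm is at most $\sqrt{B_{\rm d}}$. Summing over $\mathbf a$, we obtain
\[
|\langle u_\mu,v\rangle_{H^s(\Omega)}|\lesssim2^{-Nl}\|v\|_{H^{s+N}(Q_\mu)}.
\]
By (Wb), each point lies in a bounded number of the discs $Q_\mu$, $\mu\in I_l$. Squaring and summing over $\mu$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
Only shearlets whose support meets $\Omega$ give nonzero rows of $G_t$. We need two facts about those with scale $j$ and $\iota\ne0$.

First, there are $O(4^j)$ of them. Indeed, $\psi_{j,k,m,1}$ is the translate of $\psi_{j,k,0,1}$ by
\[
\big(2^{-j}(c_1m_1-kc_2m_2),\ 2^{-j/2}c_2m_2\big),
\]
and by (Sb) this point must lie within distance $q_{\rm sh}$ of the bounded set $\Omega$. This leaves $O(2^{j/2})$ choices for $k$, then $O(2^{j/2})$ for $m_2$, and then $O(2^j)$ for $m_1$.

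Second, $\|\sigma_\lambda\|_{H^{s+N}(\R^2)}\lesssim2^{-js}2^{j(s+N)}=2^{Nj}$. This follows from (Sc) and the chain rule, since $S_kA_j$ has entries of size $O(2^j)$ and determinant $2^{3j/2}$.

Let $t>\max\{J_0,0\}$. By Lemma \ref{lem:scales}, the nonzero entries in a row of scale $j$ have $\mu\in I_l$ with $l\ge t+j/(2\tau)$. By Lemma \ref{lem:jackson} and the two facts, the rows with $\iota\ne0$ therefore contribute to $\|G_t\|_{\rm HS}^2$ at most a constant times
\[
\sum_{j\ge0}4^j\cdot4^{Nj}\sum_{l\ge t+j/(2\tau)}4^{-Nl}
\lesssim4^{-Nt}\sum_{j\ge0}4^{j(1+N-N/(2\tau))}\lesssim4^{-Nt}.
\]
The last series converges because $N(1/\tau-2)>2$.

There remain the rows with $\iota=0$, which belong to the finitely many translates of $\phi$ that meet $\Omega$. By Lemma \ref{lem:scales}, each contributes at most the part with $l\ge t$ of the series $\sum_{\mu\in\Theta}|\langle u_\mu,\sigma_\lambda\rangle_{H^s(\Omega)}|^2$. This series converges by (Wa), so its tail tends to zero as $t\to\infty$. If $\phi\in H^{s+N}(\R^2)$, then Lemma \ref{lem:jackson} bounds the contribution of these rows by $O(4^{-Nt})$ as well.
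\end{proof}

\begin{thebibliography}{10}\small

\bibitem{Coh} A.~Cohen. \emph{Numerical Analysis of Wavelet Methods}. North-Holland, Amsterdam, 2003.

\bibitem{Dah} W.~Dahmen. Stability of multiscale transformations. \emph{J. Fourier Anal. Appl.}, 2:341--361, 1996.

\bibitem{Dau} I.~Daubechies. \emph{Ten Lectures on Wavelets}. SIAM, Philadelphia, 1992.

\bibitem{Doe} M.~D\"orfler. Quilted Gabor frames -- a new concept for adaptive time-frequency representation. arXiv:0912.2363.

\bibitem{GKMPR} P.~Grohs, G.~Kutyniok, J.~Ma, P.~Petersen, and M.~Raslan. Anisotropic multiscale systems on bounded domains. arXiv:1510.04538. Numbering refers to the five-author arXiv version.

\bibitem{KKL} P.~Kittipoom, G.~Kutyniok, and W.-Q Lim. Construction of compactly supported shearlet frames. \emph{Constr. Approx.}, 35:21--72, 2012.

\bibitem{KL} G.~Kutyniok and W.-Q Lim. Compactly supported shearlets are optimally sparse. \emph{J. Approx. Theory}, 163:1564--1589, 2011.

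\bibitem{Pet} P.~Petersen. \emph{Shearlets on Bounded Domains and Analysis of Singularities Using Compactly Supported Shearlets}. PhD thesis, Technische Universit\"at Berlin, 2016. Cited here through \cite{GKMPR,PR}.

\bibitem{PR} P.~Petersen and M.~Raslan. Approximation properties of hybrid shearlet-wavelet frames for Sobolev spaces. arXiv:1712.01047.

\bibitem{Rom} J.~L. Romero. Surgery of spline-type and molecular frames. arXiv:0909.0050.

\end{thebibliography}

\appendix
\section{Strips of parabolic width}\label{app}

Theorem \ref{thm:frame} and Corollary \ref{cor:original} both require $\tau<1/2$, and more vanishing moments as $\tau$ approaches $1/2$. This restriction disappears if the count of shearlets is replaced by a Bernstein inequality. Pairing such an inequality with an estimate like Lemma \ref{lem:jackson} is a standard technique \cite{Dah,Coh}. The periodization step below is the usual one for Bessel bounds \cite{Dau,KKL}.

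\begin{theorem}
Let Assumptions \ref{ass:w} hold with $N=1$, and assume (Sa), (Sb), and
\[
|\widehat\psi(\xi)|+|\widehat{\psitilde}(\xi)|\lesssim(1+|\xi_1|)^{-\beta}(1+|\xi_2|)^{-\beta},\qquad\beta:=2s+2.
\]
Then, for every $0<\tau\le1/2$, the inequalities \eqref{eq:frame} hold for all sufficiently large $t$.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{thm:frame} applies as soon as $\|G_t\|\to0$. The rows with $\iota=0$ are handled as in Section \ref{sec:loc}, so by symmetry we only consider $\iota=1$. Fix $j$, and let $v=\sum_{k,m}d_{k,m}\sigma_{j,k,m,1}$ be a finite sum. We claim that
\begin{equation}\label{eq:bern}
\|v\|_{H^{s+1}(\R^2)}\lesssim2^j\|d\|_{\ell^2}.
\end{equation}

Put $\eta_k:=(S_kA_j)^{-T}\xi=(a,b_k)$, where $a=2^{-j}\xi_1$ and $b_k=2^{-j/2}\xi_2-ka$. Then
\[
\widehat v(\xi)=2^{-js-3j/4}\sum_kP_k(\eta_k)\widehat\psi(\eta_k),\qquad
P_k(\eta):=\sum_md_{k,m}e^{-2\pi i\langle M_cm,\eta\rangle}.
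\]
Since $|k|\le2^{j/2+1}$, we have $2^{-j}(1+|\xi|)\lesssim|a|+2^{-j/2}(1+|b_k|)$. Hence, for $a\ne0$,
\[
2^{-j\beta}(1+|\xi|)^\beta\sum_k|\widehat\psi(\eta_k)|
\lesssim\Big(\frac{|a|}{1+|a|}\Big)^{\beta}\sum_k(1+|b_k|)^{-\beta}+\sum_k2^{-j\beta/2}\lesssim1.
\]
Here we used that $\beta\ge2$, that $\sum_k(1+|b_k|)^{-2}\lesssim1+1/|a|$, and that there are $O(2^{j/2})$ shears. The Cauchy--Schwarz inequality in $k$ now gives
\[
(1+|\xi|)^{2s+2}|\widehat v(\xi)|^2\lesssim4^j\,2^{-3j/2}\sum_k|P_k(\eta_k)|^2|\widehat\psi(\eta_k)|.
\]
We integrate and substitute $\eta=\eta_k$, which cancels the factor $2^{-3j/2}$. The function $P_k$ is periodic with respect to $M_c^{-1}\Z^2$, and the periodization of $|\widehat\psi|$ over this lattice is bounded. Parseval's identity therefore yields $\int|P_k|^2|\widehat\psi|\lesssim\sum_m|d_{k,m}|^2$, and \eqref{eq:bern} follows.

Let $t>\max\{J_0,0\}$, and consider the block of $G_t$ with shearlet scale $j$ and wavelet level $l$. By Lemma \ref{lem:scales} and $\tau\le1/2$, it vanishes unless $l-j\ge t$. Its adjoint maps $d$ to $(\langle v,u_\mu\rangle_{H^s(\Omega)})_\mu$, so its norm is $O(2^{j-l})$ by Lemma \ref{lem:jackson} and \eqref{eq:bern}. The blocks with a given value of $n=l-j$ occupy disjoint rows and disjoint columns, so together they have norm $O(2^{-n})$. Summing over $n\ge t$ gives the bound $O(2^{-t})$.
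\end{proof}

\end{document}
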